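\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Strong regularity for averages of hypergraphs]{A short proof of strong regularity for averages of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernikov and Towsner proved a strong regularity theorem for functions such as $(x,y,w)\mapsto\mu(P_{x,y}\cap Q_{x,w}\cap R_{y,w})$. We give a short, self-contained proof of their theorem in all arities, and of its extension to integrals of continuous combinations of functions. No regularity, counting or removal lemma is used. The two ingredients are an orthogonal projection in a Hilbert space and a local change of the partitions which enlarges the cells that are too small.
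\end{abstract}

\maketitle

\section{Introduction}

Take three families of events $P_{x,y}$, $Q_{x,w}$, $R_{y,w}$ in a probability space $(\Omega,\mu)$, where $x,y,w$ range over finite sets, and let
\[f(x,y,w):=\mu(P_{x,y}\cap Q_{x,w}\cap R_{y,w}).\]
Although $f$ has three arguments, it is almost determined by a bounded amount of information about each of the three pairs. Chernikov and Towsner \cite[Theorem 2.1]{CT25} proved this in a strong form, for $k$ variables and events indexed by $d<k$ of them:
\begin{quote}
the $d$-tuples can be coloured with boundedly many colours, leaving less than an $\varepsilon$-fraction uncoloured, so that among the $k$-tuples with \emph{any} given pattern of colours, $f$ varies by less than $\varepsilon$ outside an exceptional subset. The relative size of this subset can be made smaller than any prescribed positive function of the number of colours.
\end{quote}
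The exact statement is Theorem \ref{thm:main}, and the purpose of this note is to give a simpler proof of it. The version for integrals of continuous combinations \cite[Corollary 2.2]{CT25} then follows in a few lines (Corollary \ref{cor:integrals}).

The background lies in model theory. The binary function $\mu(P_x\cap Q_y)$ is stable \cite{Hru12}, so it falls under the stable regularity lemma of Malliaris and Shelah \cite{MS14}, in its real-valued form \cite{CCP24} (see \cite{CoT26} for bounds). Theorem \ref{thm:main} is evidence that the functions above are stable in a higher arity sense, a subject studied by Terry and Wolf \cite{TW21}. The binary case also has a relative in analysis: Vershik, Zatitskiy and Petrov \cite{VZP14} showed that the kernel of a nuclear operator is uniformly close to a step function once a few rows, a few columns and a null set are discarded. Definition \ref{def:tame} below is their notion of approximation ``in thickness'', adapted to higher arity.

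The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It applies hypergraph regularity \cite{RS04,NRS06,Gow07} to each family of events, intersects the resulting partitions in all arities, and estimates $f$ using their quasirandomness. We pass to a limit along an ultrafilter and argue in two steps.

The first step removes one factor from the integral at a time. In the example above, project the indicator of $\{(x,y,z):z\in P_{x,y}\}$ onto the closed span of the products $a(x,y)b(x,z)c(y,z)$. The orthogonal component contributes nothing to $f$ in the limit. The projection is a finite sum of products plus an error that is small in $L^2$, and after integrating over $z$ this error matters only for a small set of \emph{pairs} $(x,y)$. In each product, $a$ comes out of the integral, while $b$ and $c$ are absorbed into the other factors. What remains is a simpler integral, to which induction applies.

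This handles every pattern of colours that occurs with positive density. The second step deals with patterns that occur, but with density zero. One could eliminate them with the hypergraph removal lemma. We enlarge them instead: recolouring around a small box gives such a pattern a set of positive density on which $f$ is nearly constant.

The tools of the first step are familiar. Splitting a function into structured, small and pseudorandom parts is the analytic form of the regularity method \cite{Tao06,LS07}. Induction over downward closed families in a limit object appears in the infinitary proof of hypergraph removal by Tao \cite{Tao07}; see also \cite{ES12,Tow18}. Freezing the variables outside one edge is the usual device in counting lemmas, and \cite{CT25} uses it too, as well as a compactness argument like ours \cite[Proposition 3.2]{CT25}. We have not seen the second step elsewhere. Our proof gives no explicit bound on the number of colours, and none is stated in \cite{CT25}.

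\section{Regularity for averages (of hypergraphs and of continuous combinations)}

Fix integers $1\le d<k$, and let $\E$ be the family of $d$-element subsets of $[k]=\{1,\dots,k\}$. Given sets $X_1,\dots,X_k$ and $s\subseteq[k]$, put $X_s:=\prod_{i\in s}X_i$ (a single point if $s=\emptyset$) and $X:=X_{[k]}$. The restriction of a tuple $x$ to $s$ is $x_s$. When convenient, we identify a subset of $X_s$ with its preimage in a larger product. A \emph{cylinder intersection} is a set $\bigcap_{e\in\E}A_e\subseteq X$ with $A_e\subseteq X_e$. Given partitions $X_e=\bigsqcup_{0\le j\le b_e}S_{e,j}$ for $e\in\E$, their \emph{cells} are the cylinder intersections $\bigcap_{e\in\E}S_{e,j_e}$ in which all $j_e>0$.

\begin{theorem}[Chernikov--Towsner]\label{thm:main}
Given $\varepsilon>0$ and $F:\mathbb N\to(0,1]$, there is $N=N(d,k,\varepsilon,F)$ with the following property. Suppose that $X_1,\dots,X_k$ are non-empty finite sets, that $(\Omega,\mathcal B,\mu)$ is a probability space, and that $P^e_y\in\mathcal B$ for all $e\in\E$ and $y\in X_e$. Define $f:X\to[0,1]$ by
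\[f(x):=\mu\Big(\bigcap_{e\in\E}P^e_{x_e}\Big).\]
Then there are partitions $X_e=\bigsqcup_{0\le j\le b_e}S_{e,j}$, $e\in\E$, such that:
\begin{enumerate}
\item $b_e\le N$ and $|S_{e,0}|<\varepsilon|X_e|$ for every $e$;
\item for every non-empty cell $C$ there are an interval $I\subseteq[0,1]$ of length less than $\varepsilon$ and a set $Z\subseteq C$ with $|Z|<F(\max_e b_e)\,|C|$ such that $f$ maps $C\setminus Z$ into $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose not. For each $n\in\mathbb N$ choose data for which the conclusion fails with $N=n$. Fix a non-principal ultrafilter $\U$ on $\mathbb N$; ``almost all $n$'' means a set of $n$ belonging to $\U$.

From now on a \emph{point}, \emph{set} or \emph{function} is a sequence of such objects, one for each $n$, and we usually suppress the index. Functions are measurable in the variable $z\in\Omega$. Operations are performed separately for each $n$, and assertions such as $a\in C$ or $C=\emptyset$ are understood to hold for almost all $n$. Real constants, and the number of terms in a linear combination or of parts in a partition, do not depend on $n$. For $A\subseteq X_s$ put
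\[\nu(A):=\lim_{\U}|A|/|X_s|.\]
This is a finitely additive probability measure, and passing to a preimage does not change it. We call $A$ \emph{null} if $\nu(A)=0$, and \emph{positive} otherwise.

\begin{definition}\label{def:tame}
A \emph{step function} is a linear combination of indicators of cylinder intersections. A function $r:X\to\mathbb R$ is \emph{$\delta$-small} if there are sets $A_e\subseteq X_e$ with $\sum_{e\in\E}\nu(A_e)\le\delta$ such that $|r|\le\delta$ outside the union of $\bigcup_{e\in\E} A_e$ and a null set. A function is \emph{tame} if, for every $\delta>0$, it is the sum of a step function and a $\delta$-small function.
\end{definition}

The sum of a $\delta$-small and a $\delta'$-small function is $(\delta+\delta')$-small. Hence the tame functions form a vector space, and this space is \emph{closed}: a function which, for every $\delta>0$, differs from a tame function by a $\delta$-small one is itself tame. Also, multiplication by $1_A(x_s)$, where $A\subseteq X_s$ and $|s|\le d$, preserves step functions and $\delta$-small functions, so it preserves tame functions.

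\begin{claim}\label{cla:tame}
Let $\D$ be a family of subsets of $[k]$ of size at most $d$ which is closed under taking subsets, and let $g_s:X_s\times\Omega\to[0,1]$ for $s\in\D$. Then the function
\[g(x):=\int\prod_{s\in\D}g_s(x_s,z)\,d\mu(z)\]
is tame.
\end{claim}

\begin{proof}
We use induction on $|\D|$. If $\D$ is empty then $g=1$. Otherwise let $t\in\D$ be maximal under inclusion, so that the inductive hypothesis applies to $\D\setminus\{t\}$. Put
\[p(x,z):=\prod_{s\in\D\setminus\{t\}}g_s(x_s,z),\qquad
T\phi(x):=\int\phi(x_t,z)\,p(x,z)\,d\mu(z).\]
Thus $g=Tg_t$.

Give $X_t$ the uniform probability measure. Consider the sequences $\phi=(\phi_n)$ of real functions in $L^2(X_t\times\Omega)$ with bounded norms, and set $\langle\phi,\psi\rangle:=\lim_\U\langle\phi_n,\psi_n\rangle$. Modulo sequences of norm zero, they form a Hilbert space, the usual ultraproduct.\footnote{For completeness, suppose $\sum_l\|\phi^l\|<\infty$. Shrink each $\phi^l_n$ by a scalar, where necessary, so that $\|\phi^l_n\|\le\|\phi^l\|$ for every $n$. This does not change the class of $\phi^l$, and the series can now be summed separately for each $n$.} Let $V$ be the linear span of the \emph{basic} functions
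\[1_A(x_t)\prod_{s\subsetneq t}q_s(x_s,z),\qquad
\text{where } A\subseteq X_t \text{ and } q_s:X_s\times\Omega\to[0,1].\]
Fix $\delta>0$. Let $u$ represent the component of $g_t$ orthogonal to $V$. Then $g_t-u$ lies in the closure of $V$, so we can write
\[g_t=v+w+u,\qquad v\in V,\quad \|w\|^2\le\delta^3,\quad u\perp V.\]
We examine the three terms of $g=Tv+Tw+Tu$.

\smallskip
\noindent\emph{$Tv$ is tame.} By linearity we may assume that $v$ is basic. Take $1_A(x_t)$ out of the integral, and absorb each $q_s$ into $g_s$, which is possible since every $s\subsetneq t$ belongs to $\D\setminus\{t\}$. The remaining integral is tame by induction, and hence so is $Tv$.

\smallskip
\noindent\emph{$Tw$ is $\delta$-small.} By Cauchy--Schwarz, $|Tw(x)|^2\le\int w(x_t,z)^2\,d\mu(z)$. The right-hand side depends only on $x_t$, and by Markov's inequality it exceeds $\delta^2$ on a subset of $X_t$ of measure at most $\|w\|^2/\delta^2\le\delta$. We may regard this as a subset of $X_e$ for some $e\in\E$ containing $t$.

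\smallskip
\noindent\emph{$Tu$ is $\delta$-small.} Let $W:=\{x:Tu(x)>\delta\}$. By averaging, for each $n$ we can choose $y\in X_{[k]\setminus t}$ so that the slice $A:=\{x_t:(x_t,y)\in W\}$ is at least as dense as $W$. Once $y$ is fixed, each factor $g_s$ of $p$ is a function of $x_{s\cap t}$ and $z$, and $s\cap t\subsetneq t$ by maximality of $t$. So $\phi(x_t,z):=1_A(x_t)\,p(x_t,y,z)$ is basic, and
\[0=\langle u,\phi\rangle=\lim_\U\frac1{|X_t|}\sum_{x_t\in A}Tu(x_t,y)\ge\delta\,\nu(A)\ge\delta\,\nu(W).\]
Thus $W$ is null. The same applies to $-u$, so $|Tu|\le\delta$ outside a null set.

\smallskip
We have shown that $g$ differs from a tame function by a $2\delta$-small one. As $\delta$ was arbitrary, $g$ is tame.
\end{proof}

In particular $f$ is tame: let $\D$ consist of all sets of size at most $d$, let $g_e(x_e,\cdot)$ be the indicator of $P^e_{x_e}$ for $e\in\E$, and let $g_s=1$ for $|s|<d$. The rest of the proof uses only that $f$ is tame and $[0,1]$-valued.

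Let $J:=\{i\in[k]:\lim_\U|X_i|<\infty\}$. Then $|X_J|$ equals a constant $m$ for almost all $n$. Put $\eta:=\min\{\varepsilon/3,\,1/m\}$. Call a system of partitions $X_e=\bigsqcup_{0\le j\le b}S_{e,j}$, $e\in\E$, with empty parts allowed, \emph{good} if:
\begin{itemize}
\item[(a)] $\sum_{e\in\E}\nu(S_{e,0})<\eta$;
\item[(b)] for each cell $C$ there is $\alpha_C\in\mathbb R$ such that $\{x\in C:|f(x)-\alpha_C|>\eta\}$ is null.
\end{itemize}
A good system exists. Indeed, write $f$ as a step function plus an $\eta/2$-small function, take the sets $A_e$ of Definition \ref{def:tame} as the $S_{e,0}$, and partition $X_e\setminus A_e$ according to the finitely many subsets of $X_e$ occurring in the step function.

\begin{claim}\label{cla:cells}
There is a good system in which every cell is empty or positive.
\end{claim}

\begin{proof}
If $d=1$, start with any good system and move every null part of $X_e$ into $S_{e,0}$. Each non-empty cell is then a product of positive sets.

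Now let $d\ge2$. Fix $b$ for which a good system exists, and among the good systems with this $b$ choose one with the most positive cells. Suppose that some cell $C=\bigcap_eS_{e,j_e}$ is null but contains a point $a$. We will construct a good system with more positive cells. Note that $J\ne[k]$, since otherwise $\nu(\{a\})=1/m>0$.

The set $\{x:x_J=a_J\}$ has measure $1/m\ge\eta$, so by (a) it meets some cell $D=\bigcap_eD_e$ in a positive set; here $D_e$ denotes the relevant part of $X_e$. Let $\ell$ be a large integer, and split each $X_i$ with $i\notin J$ into $\ell$ sets of measure $1/\ell$. By the pigeonhole principle there is a box $Y=\prod_iY_i$ such that
\[Y_i=\{a_i\}\ \text{ for } i\in J,\qquad \nu(Y_i)=1/\ell\ \text{ for } i\notin J,\qquad \nu(D\cap Y)>0.\]
Say that a tuple $x_s\in X_s$ is \emph{marked} if $x_i\in Y_i$ for some $i\in s\setminus J$. The marked tuples in $X_s$ have measure at most $k/\ell$. Let $M$ be the set of marked tuples in $X$, so that $Y\subseteq M$. Change the partitions as follows, leaving the unmarked tuples where they are:
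\[\text{move each marked } x_e\in X_e \text{ to }
\begin{cases}
S_{e,j_e}&\text{if } x_e\in D_e\cap Y_e,\\
S_{e,0}&\text{otherwise.}
\end{cases}\]
We check that
\begin{equation}\label{eq:cells}
C\text{ becomes }(C\setminus M)\cup(D\cap Y),\quad\text{and any other cell }B\text{ becomes }B\setminus M.
\end{equation}
\begin{itemize}
\item If $x\notin M$, then no $x_e$ is moved.
\item Let $x\in M\setminus Y$. Choose $i\notin J$ with $x_i\in Y_i$ and $i'$ with $x_{i'}\notin Y_{i'}$. As $d\ge2$, some $e\in\E$ contains both $i$ and $i'$. Then $x_e$ is moved to $S_{e,0}$, so $x$ lies in no new cell.
\item Let $x\in Y$. If $e\not\subseteq J$, then $x_e$ is marked, and it goes to $S_{e,j_e}$ if $x_e\in D_e$ and to $S_{e,0}$ if not. If $e\subseteq J$, then $x_e=a_e$ stays in $S_{e,j_e}$, and it belongs to $D_e$ because $D\cap Y\ne\emptyset$. So $x$ lies in the new $C$ if $x\in D$, and in no new cell otherwise.
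\end{itemize}
This proves \eqref{eq:cells}. As the old $C$ was null, (b) still holds, with $\alpha_D$ serving for the new $C$. Each $S_{e,0}$ gains measure at most $k/\ell$, and each cell loses at most $k/\ell$. So if $\ell$ is large enough, (a) still holds and all positive cells remain positive. But the new $C$ is positive as well, contradicting the choice of the system.
\end{proof}

Take the system given by Claim \ref{cla:cells}. For a positive cell $C$, put
\[I:=[\alpha_C-\eta,\alpha_C+\eta]\cap[0,1],\qquad Z:=\{x\in C:f(x)\notin I\}.\]
Then $I$ has length less than $\varepsilon$, and $\lim_\U|Z|/|C|=0$ by (b). There are only finitely many cells. Hence for almost all $n$ we have $b\le n$, each $|S_{e,0}|<\varepsilon|X_e|$, and each non-empty cell satisfies $|Z|<\min_{1\le b'\le b}F(b')\cdot|C|$. For such $n$ the conclusion of the theorem holds with $N=n$ (whether or not empty parts are discarded). This is the desired contradiction.
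\end{proof}

Since Claim \ref{cla:tame} allows real-valued factors, the extension to continuous combinations needs only polynomial approximation.

\begin{cor}[Chernikov--Towsner]\label{cor:integrals}
Let $h:[0,1]^{\E}\to[0,1]$ be continuous. Then Theorem \ref{thm:main} holds, with $N$ depending also on $h$, for all functions of the form
\[f(x):=\int h\big((f^e_{x_e}(z))_{e\in\E}\big)\,d\mu(z),\]
where $f^e_y:\Omega\to[0,1]$ is measurable for each $e\in\E$ and $y\in X_e$.
\end{cor}

\begin{proof}
Take a sequence of counterexamples as before. It suffices to show that $f$ is tame. If $h$ is replaced by a monomial, the integral is tame by Claim \ref{cla:tame}, with each $g_e$ a power of $f^e$. By linearity the same holds for polynomials. By the Weierstrass theorem $h$ is a uniform limit of polynomials, so $f$ is a uniform limit of tame functions, and is therefore tame.
\end{proof}

\begin{thebibliography}{CCP24}

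\bibitem[CCP24]{CCP24}
Nicolas Chavarria, Gabriel Conant, and Anand Pillay.
\newblock Continuous stable regularity.
\newblock {\em Journal of the London Mathematical Society}, 109(1):e12822, 2024.

\bibitem[CoT26]{CoT26}
Gabriel Conant and Caroline Terry.
\newblock Quantitative analytic stable regularity.
\newblock Preprint, arXiv:2607.21762, 2026.

\bibitem[CT25]{CT25}
Artem Chernikov and Henry Towsner.
\newblock Averages of hypergraphs and higher arity stability.
\newblock Preprint, arXiv:2508.05839, 2025.

\bibitem[ES12]{ES12}
G\'abor Elek and Bal\'azs Szegedy.
\newblock A measure-theoretic approach to the theory of dense hypergraphs.
\newblock {\em Advances in Mathematics}, 231:1731--1772, 2012.

\bibitem[Gow07]{Gow07}
W.~Timothy Gowers.
\newblock Hypergraph regularity and the multidimensional Szemer\'edi theorem.
\newblock {\em Annals of Mathematics}, 166(3):897--946, 2007.

\bibitem[Hru12]{Hru12}
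Ehud Hrushovski.
\newblock Stable group theory and approximate subgroups.
\newblock {\em Journal of the American Mathematical Society}, 25(1):189--243, 2012.

\bibitem[LS07]{LS07}
L\'aszl\'o Lov\'asz and Bal\'azs Szegedy.
\newblock Szemer\'edi's lemma for the analyst.
\newblock {\em Geometric and Functional Analysis}, 17:252--270, 2007.

\bibitem[MS14]{MS14}
Maryanthe Malliaris and Saharon Shelah.
\newblock Regularity lemmas for stable graphs.
\newblock {\em Transactions of the American Mathematical Society}, 366(3):1551--1585, 2014.

\bibitem[NRS06]{NRS06}
Brendan Nagle, Vojt\v{e}ch R\"odl, and Mathias Schacht.
\newblock The counting lemma for regular $k$-uniform hypergraphs.
\newblock {\em Random Structures \& Algorithms}, 28(2):113--179, 2006.

\bibitem[RS04]{RS04}
Vojt\v{e}ch R\"odl and Jozef Skokan.
\newblock Regularity lemma for $k$-uniform hypergraphs.
\newblock {\em Random Structures \& Algorithms}, 25(1):1--42, 2004.

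\bibitem[Tao06]{Tao06}
Terence Tao.
\newblock A variant of the hypergraph removal lemma.
\newblock {\em Journal of Combinatorial Theory, Series A}, 113(7):1257--1280, 2006.

\bibitem[Tao07]{Tao07}
Terence Tao.
\newblock A correspondence principle between (hyper)graph theory and probability theory, and the (hyper)graph removal lemma.
\newblock {\em Journal d'Analyse Math\'ematique}, 103:1--45, 2007.

\bibitem[Tow18]{Tow18}
Henry Towsner.
\newblock An analytic approach to sparse hypergraphs: hypergraph removal.
\newblock {\em Discrete Analysis}, 2018:3, 47 pp., 2018.

\bibitem[TW21]{TW21}
Caroline Terry and Julia Wolf.
\newblock Irregular triads in 3-uniform hypergraphs.
\newblock Preprint, arXiv:2111.01737, 2021.

\bibitem[VZP14]{VZP14}
Anatoly Vershik, Pavel Zatitskiy, and Fedor Petrov.
\newblock Virtual continuity of measurable functions and its applications.
\newblock {\em Russian Mathematical Surveys}, 69(6):1031--1063, 2014. arXiv:1410.0898.

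\end{thebibliography}

\end{document}
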